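\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand\bN{\mathbb N}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bS{\mathbb S}
\newcommand\fd{\mathfrak d}
\newcommand\ext{\mathrel{\tau}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\title{Trees of extension problems and extension dimensions\\ missed by metrizable compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

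\begin{document}

\maketitle

\begin{abstract}
  We answer the metrizable realization problem for extension dimension in the negative: countable complexes such as $\mathbb{RP}^\infty$, $\mathbb{CP}^\infty$ and $K(\bQ,1)$ are not the extension dimension of any compact metrizable space. A connected countable infinite loop space is so realizable exactly when it has the extension type of a point, a circle, or $K(\bQ,n)$ with $n\ge 2$. For all the others, the least weight of a compact Hausdorff realization is the dominating number $\fd$.
\end{abstract}

\noindent MSC 2020: 55M10; 54F45; 54C20; 55S36; 55P47; 03E17

\section*{Introduction}

This note asks which values are taken by extension dimension, the common refinement of covering and cohomological dimension developed by Dranishnikov and Dydak \cite{DD}. For a space $X$ and a CW complex $K$, write $X\ext K$ if every map from a closed subset of $X$ to $K$ extends over $X$. On \emph{compacta} (compact metrizable spaces) one has
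\[
  X\ext \bS^n\iff \dim X\le n,
  \qquad
  X\ext K(G,n)\iff \dim_G X\le n .
\]
Put $K\le L$ if $Y\ext K$ implies $Y\ext L$ for all compacta $Y$. Complexes with $K\le L\le K$ have the same \emph{extension type}. A space $X$ has \emph{extension dimension} $K$, or \emph{realizes} $K$, if
\[
  X\ext K
  \qquad\text{and}\qquad
  K\le L\ \text{ for every CW complex $L$ with }X\ext L .
\]
The realization problem of the theory, in its metrizable form, is the following.

\begin{problem}\label{pb:real}
  Is every countable CW complex the extension dimension of a compactum?
\end{problem}

The cohomological counterpart has a positive answer: by Dranishnikov's realization theorem \cite[\S 5]{Dr01}, compacta attain all cohomological dimension types. So does the variant allowing Polish spaces, since these include universal spaces for all countable complexes \cite{Ol,CV}. Problem \ref{pb:real} itself has a positive answer whenever the compacta $Y\ext K$ all embed in one of their number. Such universal compacta exist for finitely dominated $K$ \cite{Dy} and, more generally, for quasi-finite $K$ \cite{Ka}.

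Whether they exist in general is a long-standing question \cite{We,Ch}. For $K(\bZ,n)$ it is recorded as open in \cite{KV1}, and non-existence for cohomological dimension is the subject of \cite{Ru}, which we do not use. Karasev and Valov \cite{KV2} show that only quasi-finite $K$ have a universal compactum that is also an absolute extensor in dimension $K$. Negative results of this kind do not formally decide Problem \ref{pb:real}, because a compactum realizing $K$ is not required to contain the other compacta $Y\ext K$.

We show that the answer is negative, and identify the realizable complexes in a class containing all countable $K(G,n)$ with $G$ abelian and $n\ge1$. The \emph{dominating number} $\fd$ is the least number of compact sets covering $\bN^{\bN}$; it satisfies $\aleph_1\le\fd\le 2^{\aleph_0}$ \cite[\S 2]{Bl}.

\begin{theorem}\label{th:main}
  Let $K$ be a connected countable CW complex which either is an infinite loop space or has non-zero torsion-free $H_1(K)$. The following conditions are equivalent.
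  \begin{enumerate}[(a)]
  \item\label{it:metr} $K$ is the extension dimension of a compactum.
  \item\label{it:small} $K$ is the extension dimension of a compact Hausdorff space of weight $<\fd$.
  \item\label{it:type} $K$ has the extension type of a point, of $\bS^1$, or of $K(\bQ,n)$ for some $n\ge 2$.
  \item\label{it:alg} Either $K$ is simply connected and $\widetilde H_*(K)$ is a $\bQ$-vector space, or $H_1(K)/\mathrm{torsion}$ is divisible by no prime.
  \end{enumerate}
  When they fail, the least weight of a compact Hausdorff space realizing $K$ is exactly $\fd$.
\end{theorem}

Thus no compactum realizes $K(\bZ,n)$ for $n\ge2$, $K(\bZ/p,n)$ for $n\ge1$, $K(\bQ,1)$, $BU$, or $\Omega^\infty\Sigma^\infty\bS^n$ for $n\ge2$. There is also a two-dimensional counterexample all of whose compacta have dimension at most two (Corollary \ref{cor:dim2}).

Given a candidate $X$, we must find a complex $L$ with $X\ext L$ and a compactum $Y\ext K$ for which $Y\ext L$ fails. We build a tree, each branch of which carries an inverse sequence of polyhedra with limit $Y$ and a direct sequence of finite complexes with telescope $L$. Any one extension problem on $X$ stays unsolved only along a compact set of branches. Theorem \ref{th:tree} is the general statement. It needs maps of finite complexes that solve any given problem on $X$, eventually, without solving a given problem on a polyhedron. These come from
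\begin{itemize}
\item coning off finite pieces of a highly connected cover (Corollary \ref{cor:torsion});
\item and writing loops as long products of high powers (Theorem \ref{th:pi1}).
\end{itemize}
The way the inverse sequences are formed, and the use of Miller's theorem \cite{Mi} to control them, are due to Dydak and Walsh \cite{DW} and Levin \cite{Le01,Le02}.

\section{Trees of polyhedra and non-realizable complexes}

Complexes are non-empty throughout. A map from a compact Hausdorff space to a CW complex lands in a finite subcomplex, which is an ANR. Maps on closed subsets therefore extend to neighborhoods, and their extendability depends only on their homotopy classes. We recall three further facts.

First, let $K$ be countable. By the factorization theorem of \cite{LRS}, a map from a compact Hausdorff space $X\ext K$ to a compactum factors through a compactum $Z\ext K$. Applying this to maps into cones on finite complexes gives
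\begin{equation}\label{eq:hausdorff}
  X\ext K\ \text{ and }\ K\le L
  \quad\Longrightarrow\quad
  X\ext L
  \qquad\text{for compact Hausdorff }X .
\end{equation}
In particular, Theorem \ref{th:main} is unchanged if $\le$ is defined using all compact Hausdorff spaces.

Second, for such $X$ the condition $X\ext K(G,n)$, written $\dim_GX\le n$, implies $\check H^m(C,C';G)=0$ for all $m>n$ and all closed $C'\subseteq C\subseteq X$. See \cite[Theorem 1.1]{Dr01} for compacta; the general case follows by factorization.

Third, $K\le K(H_n(K),n)$ for every connected CW complex $K$ and $n\ge1$ \cite{Dr91}. Bockstein's theorem and inequalities \cite[\S 2]{Dr01} give, on compacta, $\dim_{\bZ/p}\le\dim_G+1$ if multiplication by $p$ on $G$ is not bijective, $\dim_{\bQ}\le\dim_G$ if $G\otimes\bQ\ne0$, and $\dim_{\bZ}\le\dim_G$ if $G/\mathrm{torsion}$ is divisible by no prime. Hence
\begin{align}
  \widetilde H_*(K;\bZ/p)\ne0
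  &\quad\Longrightarrow\quad K\le K(\bZ/p,d)\text{ for some }d,\label{eq:modp}\\
  H_n(K;\bQ)\ne0,\ n\ge1
  &\quad\Longrightarrow\quad K\le K(\bQ,n),\label{eq:rat}\\
  H_1(K)/\mathrm{torsion}\text{ divisible by no prime}
  &\quad\Longrightarrow\quad K\le \bS^1.\label{eq:circle}
\end{align}

We also need two standard gluing principles.

\begin{lemma}\label{le:glue}
  Let $X$ be compact Hausdorff.
  \begin{enumerate}[(1)]
  \item\label{it:pushout} The class of complexes $L$ with $X\ext L$ is closed under homotopy pushouts, wedges and increasing unions of subcomplexes.
  \item\label{it:fibers} If $X$ maps to a zero-dimensional compact Hausdorff space and every fiber $F$ satisfies $F\ext L$, then $X\ext L$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \ref{it:pushout} Let $L$ be a double mapping cylinder with height function $h:L\to[-1,1]$. The preimages $L_-,L_0,L_+$ of $[-1,0]$, $\{0\}$, $[0,1]$ have the homotopy types of the three given complexes. For $g:C\to L$, extend $hg$ to a map $X\to[-1,1]$ and let $X_-,X_0,X_+$ be the corresponding preimages. Extend $g$ first over $X_0$ into $L_0$, then over $X_\pm$ into $L_\pm$. The remaining claims follow by compactness.

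  \ref{it:fibers} A map $g:C\to L$ extends over $C\cup F$ and then over a neighborhood of that set. The neighborhood contains the preimage of a clopen set around the point below $F$. Cover the base by finitely many such clopen sets, make them disjoint, and combine the extensions.
\end{proof}

A connected complex $T$ is \emph{$K$-null} if the pointed mapping space $\Map_*(K,T)$ is weakly contractible. Equivalently, the inclusion of constants $T\to\Map(K,T)$ is a weak equivalence. The next result is a version of Levin's inductive step \cite{Le01,Le02}; we include a proof of the form we need.

\begin{proposition}\label{pr:step}
  Let $K$ be a countable complex and $T$ a $K$-null complex all of whose homotopy groups are finite. Let $(P,A)$ be a compact polyhedral pair and $f:A\to T$ a map that does not extend over $P$. For every closed $B\subseteq P$ and every $u:B\to K$ there are a compact polyhedron $P'$ and a PL map $\rho:P'\to P$ such that
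  \begin{itemize}
  \item $u\rho:\rho^{-1}(B)\to K$ extends over $P'$;
  \item and $f\rho:\rho^{-1}(A)\to T$ does not.
  \end{itemize}
\end{proposition}
\begin{proof}
  We may take $K$ to be an increasing union of finite simplicial complexes $K_m$. After a homotopy, $u$ extends to a PL map $u:N\to K_0$ on a compact polyhedral neighborhood $N$ of $B$. Let $R$ be the closure of $P\setminus N$, and put
  \[
    E_m:=\mathrm{graph}(u)\cup(R\times K_m)\subseteq P\times K_m,
    \qquad
    E:=\bigcup_mE_m ,
  \]
  with $\rho$ the first projection. Since $B\cap R=\emptyset$, the second projection extends $u\rho|_{\rho^{-1}(B)}$. We show that some $E_m$ can serve as $P'$.

  For a subpolyhedron $D\subseteq P$, both
  \[
    D=(D\cap N)\cup_{D\cap N\cap R}(D\cap R)
    \quad\text{and}\quad
    \rho^{-1}(D)\cong(D\cap N)\cup_{D\cap N\cap R}\big((D\cap R)\times K\big)
  \]
  are pushouts along cofibrations. As $T$ is $K$-null, $\Map(D\cap R,T)\to\Map((D\cap R)\times K,T)$ is a weak equivalence. Hence so is $\Map(D,T)\to\Map(\rho^{-1}(D),T)$. The cases $D=P$ and $D=A$ show that $f\rho$ does not extend over $E$.

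  Put $A_m:=E_m\cap\rho^{-1}(A)$, and let $\mathcal E_m$ be the set of homotopy classes rel $A_m$ of extensions of $f\rho|_{A_m}$ over $E_m$. It is finite, because $E_m$ has finitely many cells and $T$ has finite homotopy groups. If no $\mathcal E_m$ were empty, $\varprojlim\mathcal E_m$ would have an element. Since $E_m\cap A_{m+1}=A_m$, homotopy extension would let us choose representatives successively, each extending the previous one. Their union would extend $f\rho$ over $E$. So some $\mathcal E_m$ is empty.
\end{proof}

Both families of counterexamples come from the following construction. A \emph{test map} for $K$ is a map $\varphi:M\to T$ from a finite complex to a $K$-null complex with finite homotopy groups.

\begin{theorem}\label{th:tree}
  Let $K$ be a countable complex and $X$ a compact Hausdorff space of weight $<\fd$. Let $\mathcal T$ be a class of test maps for $K$ with the following properties.
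  \begin{enumerate}[(i)]
  \item\label{it:start} Some $\varphi:M\to T$ in $\mathcal T$ is non-trivial on a homotopy group.
  \item\label{it:branch} Let $\varphi:M\to T$ be in $\mathcal T$, let $(P,A)$ be a compact polyhedral pair, and let $f:A\to M$ be such that $\varphi f$ does not extend over $P$. Then there are maps
    \[
      M\xrightarrow{\quad e_i\quad}M_i\xrightarrow{\quad\varphi_i\quad}T_i,
      \qquad \varphi_i\in\mathcal T,\quad i\in\bN,
    \]
    such that
    \begin{itemize}
    \item no $\varphi_ie_if$ extends over $P$;
    \item for every closed $C\subseteq X$ and $g:C\to M$, the map $e_ig$ extends over $X$ for all but finitely many $i$.
    \end{itemize}
  \end{enumerate}
  Then there is a countable complex $L$ with $X\ext L$ and $K\not\le L$.
\end{theorem}
\begin{proof}
  \textbf{The tree.} For each finite sequence $s$ of natural numbers we construct a compact polyhedral pair $(P_s,A_s)$ and maps
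  \[
    A_s\xrightarrow{\quad f_s\quad}M_s\xrightarrow{\quad\varphi_s\quad}T_s,
    \qquad\varphi_s\in\mathcal T,
  \]
  such that $\varphi_sf_s$ does not extend over $P_s$. For each successor $si$ of $s$ we also construct maps $\rho_{si}:P_{si}\to P_s$ and $e_{si}:M_s\to M_{si}$ with
  \[
    A_{si}=\rho_{si}^{-1}(A_s),
    \qquad
    f_{si}=e_{si}f_s\rho_{si} .
  \]
  At the root, \ref{it:start} lets us take a disk and its boundary.

  Once $P_s$ is built, fix a sequence of \emph{problems} $(B,u)$ on it, with $B\subseteq P_s$ closed and $u:B\to K$, such that every map from a closed subset of $P_s$ to $K$ is homotopic to a restriction of some $u$. This is possible because $K$ is countable. Fix also a surjection $j\mapsto(a(j),b(j))$ from $\bN$ onto $\bN\times\bN$ with $a(j)\le j$.

  Let $s$ have length $j$. Apply \ref{it:branch} to $\varphi_s$ and $f_s$, and call the resulting maps $e_{si}$ and $\varphi_{si}$. Pull the $b(j)$-th problem on $P_{s|a(j)}$ back to $P_s$. For each $i$, apply Proposition \ref{pr:step} to this problem and to the map $\varphi_{si}e_{si}f_s$. This produces $\rho_{si}:P_{si}\to P_s$ and completes the recursion.

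  For $\beta\in\bN^{\bN}$ put
  \[
    Y_\beta:=\varprojlim_jP_{\beta|j},
    \qquad
    L_\beta:=\text{mapping telescope of }\ M_{\beta|0}\to M_{\beta|1}\to\cdots ,
  \]
  and write $\mathrm{pr}_j:Y_\beta\to P_{\beta|j}$ for the projections. We regard $L_\beta$, up to homotopy equivalence, as a countable CW complex.

  \textbf{Every branch has $K\not\le L_\beta$.} A closed set $B\subseteq Y_\beta$ is the inverse limit of the sets $\mathrm{pr}_j(B)$. A map $B\to K$ therefore factors up to homotopy through one of them, and so through one of the listed problems. That problem is solved at a later stage. Hence $Y_\beta\ext K$.

  Suppose that $f_\emptyset\,\mathrm{pr}_0:\mathrm{pr}_0^{-1}(A_\emptyset)\to M_\emptyset\subseteq L_\beta$ extended over $Y_\beta$. The extension would land in a finite part of the telescope, so $f_{\beta|j}\,\mathrm{pr}_j$ would extend to a map $Y_\beta\to M_{\beta|j}$ for some $j$. As the target is an ANR, the pullback of $f_{\beta|j}$ would then extend over some $P_{\beta|l}$, $l\ge j$. Composing with $M_{\beta|j}\to M_{\beta|l}\to T_{\beta|l}$ would extend $\varphi_{\beta|l}f_{\beta|l}$, contrary to the construction. So $Y_\beta\ext L_\beta$ fails.

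  \textbf{Some branch has $X\ext L_\beta$.} Let $\kappa<\fd$ be an infinite cardinal bounding the weight of $X$. Choose a family $\mathcal C$ of at most $\kappa$ closed sets that contains a neighborhood base for every closed subset of $X$. For $C\in\mathcal C$, the space of maps $C\to M_s$ has density at most $\kappa$ and nearby maps are homotopic. So there are at most $\kappa$ triples $(s,C,[g])$ with $C\in\mathcal C$ and $g:C\to M_s$.

  Fix one. For $t\supseteq s$ let $g_t:C\to M_t$ be the composite of $g$ with the bonding maps. By \ref{it:branch}, each $t\supseteq s$ has only finitely many successors $ti$ for which $g_{ti}$ fails to extend over $X$. The set
  \[
    \big\{\beta\supset s\ :\ g_{\beta|j}\text{ does not extend over $X$ for any }j\ge|s|\big\}
  \]
  thus consists of the branches of a finitely branching tree, and is compact. Since $\kappa<\fd$, some $\beta$ lies in none of these sets.

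  A map from a closed subset of $X$ to $L_\beta$ can be deformed into some $M_{\beta|j}$, and then extended to a member of $\mathcal C$. By the choice of $\beta$ it extends over $X$ further along the telescope. So $L:=L_\beta$ is as required.
\end{proof}

For the first application, call $M$ a \emph{finite $p$-complex} if it is a simply connected finite complex whose reduced homology is a finite $p$-group. By Serre's theorem its homotopy groups are finite $p$-groups.

\begin{corollary}\label{cor:torsion}
  Let $p$ be a prime and $K$ a countable complex such that every finite $p$-complex is $K$-null. For every compact Hausdorff $X$ of weight $<\fd$ with $\dim_{\bZ/p}X<\infty$ there is a countable complex $L$ with $X\ext L$ and $K\not\le L$.
\end{corollary}
\begin{proof}
  Choose $d\ge1$ with $\dim_{\bZ/p}X\le d$. Let $\mathcal T$ consist of the identity maps of the $d$-connected finite $p$-complexes. The Moore space $\bS^{d+1}\cup_pe^{d+2}$ verifies \ref{it:start}.

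  For \ref{it:branch}, take $m\ge\max(d,\dim P)$ and let $M\langle m\rangle\to M$ be the $m$-connected cover. Its reduced homology groups are finite $p$-groups. Give it a minimal cell structure \cite[Proposition 4C.1]{Ha}, with one generator cell and one relator cell for each cyclic summand in homology. Let $F_i$ be the union of the $i$-skeleton and the relator $(i+1)$-cells. These are finite $p$-complexes with union $M\langle m\rangle$, and all their cells other than the base point have dimension $>m$. Put
  \[
    e_i:M\hookrightarrow M_i:=\text{mapping cone of }F_i\to M .
  \]
  Each $M_i$ is a $d$-connected finite $p$-complex, and $(M_i,M)$ is $(m+1)$-connected. An extension of $e_if$ over $P$ could thus be deformed into $M$ rel $A$, so there is none.

  Now let $g:C\to M$ with $C\subseteq X$ closed. The obstructions to lifting $g$, up to homotopy, to $M\langle m\rangle$ lie in
  \[
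    \check H^n\big(C;\pi_n(M)\big),\qquad d<n\le m .
  \]
  These groups vanish, since the coefficients are iterated extensions of $\bZ/p$. By compactness a lift lands in $F_i$ for all large $i$. For those $i$ the map $e_ig$ is nullhomotopic, so it extends over $X$. Theorem \ref{th:tree} applies.
\end{proof}

\begin{remarks}
  \leavevmode
  \begin{enumerate}[(1)]
  \item Miller's theorem \cite{Mi} says that $\Map_*(B\pi,T)$ is weakly contractible for every finite group $\pi$ and finite complex $T$. Corollary \ref{cor:torsion} therefore already shows that no compactum realizes $K(\bZ/p,1)$, which answers Problem \ref{pb:real}.
  \item The argument does not reach $K(\bQ,1)$, as compacta of rational dimension $1$ can have infinite dimension modulo every prime. There the obstruction will come from the fundamental group.
  \end{enumerate}
\end{remarks}

Roots of group elements can be adjoined by forming a wreath product with a cyclic group, as in \cite{Ba}. The next lemma uses many cyclic groups at once, so that a polyhedron of bounded complexity must miss one of them.

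\begin{lemma}\label{le:wreath}
  Let $\pi$ be a finite $p$-group, $N\ge1$, and $k$ a positive multiple of $p$. There are a finite $p$-group $\Gamma$ and a homomorphism $\Delta:\pi\to\Gamma$ with the following properties.
  \begin{enumerate}[(1)]
  \item\label{it:powers} Every $\Delta(x)$ has the form $y_1^k\cdots y_N^k$ with $y_\nu\in\Gamma$.
  \item\label{it:pure} Let $(P,A)$ be a compact polyhedral pair such that $H_1(P,A)$ is generated by fewer than $N$ elements, and let $f:A\to B\pi$. If $B\Delta\circ f$ extends over $P$, then so does $f$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $k=qk'$ with $q$ a power of $p$ and $p\nmid k'$. Let $S:=(\bZ/q)^N$, with standard basis $\varepsilon_1,\dots,\varepsilon_N$. For each epimorphism $\chi:S\to\bZ/q$ let $\Omega_\chi$ be a copy of $\bZ/q$, on which $S$ acts by translation through $\chi$. Put
  \[
    \Omega:=\coprod_\chi\Omega_\chi,
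    \qquad
    \Gamma:=\pi^{\Omega}\rtimes S,
    \qquad
    \Delta(x):=\text{the constant function }x\in\pi^\Omega .
  \]

  \ref{it:powers} As $q$ is a prime power, for each $\chi$ there is an index $\nu(\chi)$ such that $\chi(\varepsilon_{\nu(\chi)})$ generates $\bZ/q$. Let $c_\nu\in\pi^\Omega$ equal $x$ at the points $0\in\Omega_\chi$ with $\nu(\chi)=\nu$, and $1$ elsewhere. Put $z_\nu:=(c_\nu,\varepsilon_\nu)$. Then $z_\nu^q\in\pi^\Omega$ is the product of the translates of $c_\nu$ by $0,\varepsilon_\nu,\dots,(q-1)\varepsilon_\nu$. It equals $x$ on every $\Omega_\chi$ with $\nu(\chi)=\nu$, and $1$ elsewhere. Hence $z_1^q\cdots z_N^q=\Delta(x)$. Take $y_\nu$ to be a $k'$-th root of $z_\nu$ in the $p$-group $\Gamma$.

  \ref{it:pure} Let $F:P\to B\Gamma$ extend $B\Delta\circ f$. Pull back along $F$ the principal $S$-bundle $B(\pi^\Omega)\to B\Gamma$. The result has a distinguished section over $A$, since $\Delta(\pi)\subseteq\pi^\Omega$, and so defines a class
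  \[
    \theta\in H^1(P,A;S)=\Hom\big(H_1(P,A),S\big).
  \]
  The image of $\theta$ is generated by fewer than $N$ elements. Lifts of these to $\bZ^N$ are annihilated by an epimorphism $\bZ^N\to\bZ$, whose reduction is an epimorphism $\chi:S\to\bZ/q$ with $\chi\theta=0$. Hence $F$ lifts to the covering space $B(\pi^\Omega\rtimes\ker\chi)$, compatibly with the given lift on $A$.

  The group $\ker\chi$ fixes $\Omega_\chi$ pointwise. Evaluation at a point of $\Omega_\chi$ is therefore a homomorphism $\pi^\Omega\rtimes\ker\chi\to\pi$, left inverse to $\Delta$. Composing the lift of $F$ with the induced map to $B\pi$ extends $f$.
\end{proof}

\begin{theorem}\label{th:pi1}
  Let $K$ be a connected countable complex with $H_1(K;\bZ/p)=0$ for some prime $p$. For every compact Hausdorff $X$ of weight $<\fd$ with $\dim_{\bQ}X\le1$ there is a countable complex $L$ with $X\ext L$ and $K\not\le L$.
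\end{theorem}
\begin{proof}
  Let $\pi$ be a finite p-group. Each non-trivial subgroup of $\pi$ maps onto $\bZ/p$, so $\Hom(\pi_1(K),\pi)$ is a single point and $B\pi$ is $K$-null. Let $\mathcal T$ consist of all pointed maps $\varphi:M\to B\pi$, with $M$ a finite wedge of circles and $\pi$ a finite $p$-group. An essential map $\bS^1\to B(\bZ/p)$ verifies \ref{it:start}.

  For \ref{it:branch}, choose $N$ so that $H_1(P,A)$ is generated by fewer than $N$ elements, and put $k_i:=(p+i)!$. Let $x_a$ run through the circles of $M$, and let $M_i:=M'$ be a wedge of circles $y_{a,\nu}$, $1\le\nu\le N$. Define
  \[
    e_i:M\to M',
    \qquad
    x_a\longmapsto y_{a,1}^{k_i}\cdots y_{a,N}^{k_i} .
  \]
  Apply Lemma \ref{le:wreath} with $k=k_i$ to obtain $\Delta_i:\pi\to\Gamma_i$. Part \ref{it:powers} provides $\varphi_i:M'\to B\Gamma_i$ with $\varphi_ie_i\simeq B\Delta_i\circ\varphi$. By part \ref{it:pure}, $\varphi_ie_if$ does not extend over $P$.

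  Write $e_i=\mu_{k_i}e$, where $e(x_a)=y_{a,1}\cdots y_{a,N}$ and $\mu_k:M'\to M'$ has degree $k$ on each circle. The telescope of
  \[
    M'\xrightarrow{\ \mu_{p!}\ }M'\xrightarrow{\ \mu_{p+1}\ }M'\xrightarrow{\ \mu_{p+2}\ }\cdots
  \]
  is homotopy equivalent to a wedge $W$ of copies of $K(\bQ,1)$, and $X\ext W$ by Lemma \ref{le:glue}\ref{it:pushout}. For any $g:C\to M$, the map $eg$ therefore extends over $X$ within a finite part of the telescope. This means that $e_ig$ extends for all large $i$. Theorem \ref{th:tree} applies.
\end{proof}

The failure of realization is thus visible already in finite dimensions.

\begin{corollary}\label{cor:dim2}
  Let $K$ be the wedge of $\bS^2$ and the telescope of the degree-two self-map of $\bS^1$. Then $K$ is a two-dimensional countable complex, every compactum $Y\ext K$ has $\dim Y\le2$, and no compactum realizes $K$.
\end{corollary}
\begin{proof}
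  The bound on $\dim Y$ holds because $\bS^2$ is a retract of $K$. Since $H_1(K)=\bZ[1/2]$, the last claim follows from \eqref{eq:rat} and Theorem \ref{th:pi1} with $p=2$.
\end{proof}

The two constructions together account for all the non-realizable complexes in the main theorem.

\begin{proof}[Proof of Theorem \ref{th:main}]
  The implication \ref{it:metr} $\Rightarrow$ \ref{it:small} holds because $\fd$ is uncountable.

  \textbf{\ref{it:small} $\Rightarrow$ \ref{it:alg}:} Suppose $X$ realizes $K$ and has weight $<\fd$, but \ref{it:alg} fails. Put $G:=H_1(K)/\mathrm{torsion}$ and choose a prime $p$ with $pG=G$. If $G=0$, then $K$ is an infinite loop space, and we choose $p$ so that $\widetilde H_*(K;\bZ/p)\ne0$. This is possible: otherwise $\widetilde H_*(K)$ would be a $\bQ$-vector space, the torsion group $\pi_1(K)=H_1(K)$ would vanish, and \ref{it:alg} would hold.

  Suppose first that $G\ne0$ and $H_1(K;\bZ/p)=0$. This covers the case of non-zero torsion-free $H_1(K)$. By \eqref{eq:rat} and \eqref{eq:hausdorff} we have $\dim_{\bQ}X\le1$, and Theorem \ref{th:pi1} contradicts the choice of $X$.

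  In the remaining case $K$ is an infinite loop space with $\widetilde H_*(K;\bZ/p)\ne0$. By \eqref{eq:modp} and \eqref{eq:hausdorff}, $\dim_{\bZ/p}X<\infty$. Corollary \ref{cor:torsion} gives a contradiction once we know that every finite $p$-complex $T$ is $K$-null. Consider the fibration
  \[
    K'\longrightarrow K\longrightarrow K(G,1),
  \]
  whose fiber is a connected infinite loop space with torsion fundamental group. McGibbon \cite{Mc} shows that the space of pointed maps from such an infinite loop space to the $p$-completion of a simply connected finite complex is weakly contractible. As $T$ is $p$-complete, it is $K'$-null. The Zabrodsky lemma \cite[\S 1.H]{DF} says that whenever $T$ is null for the fiber of a fibration over a connected base, the mapping spaces from the base and the total space into $T$ are weakly equivalent. Thus
  \[
    \Map(K,T)\simeq\Map\big(K(G,1),T\big).
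  \]
  Finally, $G$ is uniquely $p$-divisible, so $K(G,1)$ has trivial reduced cohomology with coefficients in any finite abelian $p$-group. By obstruction theory $T$ is $K(G,1)$-null, and hence $K$-null.

  \textbf{\ref{it:alg} $\Rightarrow$ \ref{it:type}:} By the Kuratowski--Dugundji extension theorem, $\bS^1\le L$ for every connected complex $L$. The second alternative in \ref{it:alg} therefore gives $K\le\bS^1\le K$, by \eqref{eq:circle}. Under the first alternative, either $K$ is contractible or there is a least $n\ge2$ with $H_n(K)\ne0$. Then $K\le K(\bQ,n)$ by \eqref{eq:rat}, and $K(\bQ,n)\le K$ by Proposition \ref{pr:rational} below.

  \textbf{\ref{it:type} $\Rightarrow$ \ref{it:metr}:} The Hilbert cube satisfies $[0,1]^{\bN}\ext L$ only for contractible $L$, so it realizes a point. The interval satisfies $[0,1]\ext L$ exactly for connected $L$, so it realizes $\bS^1$. The case of $K(\bQ,n)$ is again in Proposition \ref{pr:rational}.

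  The last assertion of the theorem follows from the equivalence together with Proposition \ref{pr:upper}.
\end{proof}

\begin{remarks}
  \leavevmode
  \begin{enumerate}[(1)]
  \item Theorem \ref{th:main} also holds for simply connected countable $K$ with finitely many non-zero homotopy groups. Indeed, finite $p$-complexes are $K(G,n)$-null for $n\ge2$ by McGibbon's theorem, and hence $K$-null by the Zabrodsky lemma along the Postnikov tower. The rest of the proof is the same.
  \item Some restriction on $K$ is needed for the classification, since $[0,1]^n$ realizes $\bS^n$. We do not determine the realizable complexes among all countable ones.
  \end{enumerate}
\end{remarks}

It remains to prove the two existence statements used above.

\begin{proposition}\label{pr:rational}
  Let $n\ge2$. Then $K(\bQ,n)\le L$ for every $(n-1)$-connected complex $L$ whose reduced homology is a $\bQ$-vector space. Moreover, some compactum realizes $K(\bQ,n)$.
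\end{proposition}
\begin{proof}
  Let $Y$ be a compactum with $\dim_{\bQ}Y\le n$. For $k\ge n$, the Moore space $M(\bQ,k)$ has at most two non-zero homotopy groups, each isomorphic to $\bQ$ and in degree $\ge k$. Obstruction theory along its finite Postnikov tower gives $Y\ext M(\bQ,k)$. A homology decomposition \cite[Theorem 4H.3]{Ha} builds $L$ from a wedge of copies of $M(\bQ,n)$ by successively attaching cones on wedges of copies of $M(\bQ,k)$, $k\ge n$. So $Y\ext L$ by Lemma \ref{le:glue}\ref{it:pushout}.

  For every prime $p$ and every $m$ there is a compactum with $\dim_{\bQ}=1$ and $\dim_{\bZ/p}\ge m$ \cite[\S 5]{Dr01}. Let $X$ be the one-point compactification of the disjoint union of $[0,1]^n$ and one such compactum for each $(p,m)$. Lemma \ref{le:glue}\ref{it:fibers} gives $\dim_{\bQ}X\le n$.

  Suppose $X\ext L$. Since $X$ contains $[0,1]^n$, the complex $L$ is $(n-1)$-connected. Since $\dim_{\bZ/p}X=\infty$, \eqref{eq:modp} gives $\widetilde H_*(L;\bZ/p)=0$ for all $p$. So $\widetilde H_*(L)$ is a $\bQ$-vector space, and $K(\bQ,n)\le L$ by the first part.
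\end{proof}

\begin{proposition}\label{pr:upper}
  Every countable complex $K$ is realized by a compact Hausdorff space of weight at most $\fd$.
\end{proposition}
\begin{proof}
  Fix a sequence of problems $(B,u)$ on the Hilbert cube, as in the proof of Theorem \ref{th:tree}. A closed subset $Y$ satisfies $Y\ext K$ exactly when each $u$ extends over $B\cup Y$. Such an extension extends further to a neighborhood, so each of these conditions is open in the Hausdorff metric. The non-empty closed sets $Y\ext K$ therefore form a $G_\delta$ subset $\mathcal K$ of the hyperspace. Being Polish, $\mathcal K$ is the image of a continuous map $h:\bN^{\bN}\to\mathcal K$.

  For compact $Z\subseteq\bN^{\bN}$, the compactum
  \[
    X_Z:=\{(z,y)\ :\ z\in Z,\ y\in h(z)\}
  \]
  satisfies $X_Z\ext K$ by Lemma \ref{le:glue}\ref{it:fibers}. Cover $\bN^{\bN}$ by $\fd$ compact sets $Z$, and let $X$ be the one-point compactification of the disjoint union of the corresponding $X_Z$. Its weight is at most $\fd$, and $X\ext K$ by the same lemma. Every compactum $Y\ext K$ embeds in $X$, so $X\ext L$ implies $K\le L$.
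\end{proof}

Finally, the results above exclude universal compacta even in a weak sense. A map is \emph{light} if its fibers are totally disconnected; embeddings are examples.

\begin{corollary}
  If $X$ is a compactum with $\dim_{\bZ/p}X<\infty$ for some prime $p$, then some compactum $Y$ with $\dim_{\bZ}Y\le2$ and $\dim_{\bZ/p}Y\le1$ admits no light map to $X$.
\end{corollary}
\begin{proof}
  By McGibbon's theorem, Corollary \ref{cor:torsion} applies to $K:=K(\bZ,2)\times K(\bZ/p,1)$. It gives a complex $L$ with $X\ext L$ and a compactum $Y\ext K$ for which $Y\ext L$ fails. A light map $Y\to X$ would force $Y\ext L$, by the theorem of Dranishnikov and Uspenskij \cite{DU}.
\end{proof}

\end{document}
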